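# A Converse for the Gaussian Han–Kobayashi Region under Isotropic Fading

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbe and Zheng showed that non-Gaussian code ensembles can outperform Gaussian ones on interference channels and on fading broadcast channels. This paper gives converses for both problems.

For the two-user interference channel with $n$ antennas per receiver and isotropic fading known only at the receivers, the capacity region per antenna exceeds the scalar Han–Kobayashi region with Gaussian inputs by at most $O(n^{-1/15})$. The bound is asymptotically tight for Haar fading, and for iid Rayleigh fading with many more transmit than receive antennas. This determines the entire limiting capacity region of these channels for all gains and powers, including weak interference. The main tool is an inequality stating that a randomly rotated noise is essentially at least as harmful as Gaussian noise with the same Fisher information.

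For the degraded fading broadcast channel, we give a necessary and sufficient condition for the optimality of Gaussian superposition coding.

## I. Introduction

On a channel $Y=X+Z$ with second moment constraints, Gaussian inputs are best against Gaussian noise, and Gaussian noise is worst for Gaussian inputs. In a network, part of the noise is another user's signal, and the designer can shape it. A converse then needs a third kind of statement, one that limits how harmless a non-Gaussian noise can be.

Abbe and Zheng [1] showed that this difficulty is real. By perturbing Gaussian densities along Hermite polynomials, they improved on Gaussian ensembles in two basic networks. Their method is local, so it cannot certify that a Gaussian scheme is optimal. We prove global statements for the same two networks.

### A. Interference Channel

The standard inner bound for the Gaussian interference channel (IC) is the Han–Kobayashi (HK) region [2], [3] with Gaussian inputs and power control. It is tight in the following cases:

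- under strong interference [2], [4];
- for the sum-rate under noisy interference [5]–[7];
- at the corner points [8].

In general it is within half a bit per real dimension of capacity [9]; see [10] for refined outer bounds. The HK region is not tight for some discrete channels [11]. The stability of its Gaussian optimizers is studied in [12], and interferers using capacity-achieving codes are studied in [13]. Gaussian optimality for the scalar channel is claimed in the preprint [14], which we do not use. For fading unknown to the transmitters, the known results concern degrees of freedom [15] and constant gaps [16].

In the example of [1], the two users perturb their inputs in opposite directions, coordinate by coordinate, so that the perturbations partly cancel. This requires a common basis. We show that, asymptotically, every gain over Gaussian HK coding requires one. When the channel rotates one signal relative to the other in blocks of dimension $n$, no code of any length improves on that scheme by more than a vanishing amount. To our knowledge, this is the first converse matching the whole Gaussian HK region for all gains and powers.

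### B. Fading Broadcast Channel

For the fading broadcast channel (BC) with receiver side information, Gaussian superposition is optimal for certain fading laws [17], [18] and suboptimal for others [1]. Constant-gap results are given in [19]. Abbe and Zheng asked exactly when the optimizer is Gaussian. We answer this whenever the best Gaussian scheme gives positive power to the second user.

## II. Problem Statement

Signals are real, logarithms are natural, and $C(x)=\frac12\log(1+x)$. For the IC, $\{j,k\}=\{1,2\}$.

### A. IC

Each transmitter has $\ell$ antennas, each receiver has $n\ge2$ antennas, and

$$Y_j=H_{jj}X_j+\sqrt{g_k}\,H_{jk}X_k+Z_j,\qquad Z_j\sim\mathcal N(0,I_n).$$

The matrices are independent copies, over links and channel uses, of an $n\times\ell$ random matrix $H$. Only the receivers know them. We assume that $H$ is *isotropic*, meaning that $UH$ has the law of $H$ for every orthogonal $U$. We normalize it by $\mathbb EH^TH=(n/\ell)I_\ell$.

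A code over $m$ channel uses has expected energy at most $\ell mP_j$. We write $\mathcal C(H)$ for the capacity region divided by $n$. With $\|\cdot\|_1$ the trace norm, put

$$\omega(H)=\tfrac1n\,\mathbb E\|HH^T-I_n\|_1 .$$

Two cases are of special interest.

- *Haar fading:* $H$ is uniform on the orthogonal group, and $\omega=0$.
- *Rayleigh fading:* the entries are iid $\mathcal N(0,1/\ell)$. Then $\mathbb E\|HH^T-I_n\|_{HS}^2=n(n+1)/\ell$, so $\omega\le\sqrt{(n+1)/\ell}$.

**Definition 1.** Let $(p_1,q_1,p_2,q_2)$ be a random vector of total and private powers, with $0\le q_j\le p_j$ and $\mathbb Ep_j\le P_j$. Put

$$L_j(x,y)=\frac12\,\mathbb E\log\frac{1+x+g_ky}{1+g_kq_k},$$

$$a_j=L_j(q_j,q_k),\quad b_j=L_j(p_j,q_k),\quad d_j=L_j(q_j,p_k),\quad f_j=L_j(p_j,p_k).$$

The *Gaussian HK region* $\mathcal R$ is the closure of the set of nonnegative pairs that satisfy, for some such vector and for $j=1,2$,

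$$\begin{aligned}R_j&\le b_j, & R_1+R_2&\le a_j+f_k,\\ R_1+R_2&\le d_1+d_2,\qquad & 2R_j+R_k&\le a_j+f_j+d_k .\end{aligned}\tag{1}$$

These are the seven inequalities of [3], evaluated with Gaussian inputs on the scalar channel $Y_j=X_j+\sqrt{g_k}X_k+Z_j$. By Carathéodory's theorem, power vectors taking finitely many values suffice. We want to compare $\mathcal C(H)$ with $\mathcal R$.

### B. Fading BC

Receiver $i$ observes $Y_i=(G_i,\sqrt{G_i}X+Z_i)$. The gain $G_i\ge0$ has finite mean, $Z_i\sim\mathcal N(0,1)$, and $G_i$, $Z_i$, $(U,X)$ are independent. For $\mu\ge0$, we want to know when

$$\Lambda(U,X)=I(X;Y_1|U)+\mu I(U;Y_2),\qquad \mathbb EX^2\le P,$$

is maximized by a jointly Gaussian pair. If $G_1$ stochastically dominates $G_2$, as in [1], these maximizations describe the capacity region. The best Gaussian value is $\mu\,\mathbb EC(PG_2)+\max_{0\le q\le P}\Gamma(q)$, where $q$ is the variance of $X$ given $U$ and

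$$\Gamma(q)=\mathbb EC(qG_1)-\mu\,\mathbb EC(qG_2).$$

### C. General Problem

We split a vector $S\in\mathbb R^{nm}$ into blocks $S_1,\dots,S_m\in\mathbb R^n$. A bar denotes an average over the block index $t$. Throughout, $Z$ and $Z'$ are standard Gaussian, and $O=\mathrm{diag}(O_1,\dots,O_m)$ has independent Haar orthogonal blocks. All three are independent of each other and of the signals. For $s\in\mathbb R_+^m$, let

$$I_S(s)=\frac1{nm}\,I\big(S;(\sqrt{s_t}\,S_t+Z_t)_{t\le m}\big).$$

We want to bound $I(S;OS+N\,|\,O)$ in terms of $I_S$ when $N$ is not Gaussian. Since $S$ and $N$ will come from arbitrary codes, the bound must be uniform in $m$ and allow any dependence between blocks.

## III. Results

### A. General Result: Rotated Noise and Fisher Information

If $N$ has density $e^{-\varphi}$, its *score* is $\rho=\nabla\varphi(N)$.

**Theorem 1.** *Let $S$ and $B$ be independent bounded random vectors in $\mathbb R^{nm}$, with $|S_t|^2\le np_t$ for constants $p_t$. Let $N=B+Z$ have score $\rho$, and put $J_t=\frac1n\mathbb E|\rho_t|^2$. Then*

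$$\frac1{nm}I(S;OS+N\,|\,O)\le I_S(J)+17(1+\bar p)\,n^{-1/15}.$$

*Summary:* Fisher information normally describes the effect of a noise on weak signals only. After a random rotation, it gives an upper bound for signals of any power and any structure, even though the receiver knows the rotation.

### B. IC Result

Below, $K$ denotes a constant depending only on $g_1,g_2,P_1,P_2$.

**Theorem 2.** *Let the gains, the powers, $\ell$ and the isotropic law of $H$ be arbitrary.*

1. *Every point of $\mathcal C(H)$ is within distance $Kn^{-1/15}$ of $\mathcal R$.*
2. *Every point of $\mathcal R$ is within distance $K\omega(H)$ of $\mathcal C(H)$.*

*In particular, $\mathcal C(H)\to\mathcal R$ in Hausdorff distance as $n\to\infty$, both for Haar fading and for Rayleigh fading with $\ell/n\to\infty$.*

The same converse applies to the ordinary scalar channel under a condition on one user. Call a random code book of length $nm$ *$n$-isotropic* if its law is unchanged when a block-diagonal orthogonal matrix with $n\times n$ blocks is applied to all its code words. Examples include Gaussian superposition codes with any number of layers and with powers constant on blocks, spherical codes, and randomly rotated lattice codes.

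**Corollary 1.** *On the scalar IC, suppose that the users draw their code books independently, and that one of the two ensembles is $n$-isotropic. Every rate pair achieved with vanishing average error probability is within $Kn^{-1/15}$ of $\mathcal R$.*

We can also locate exactly the point at which treating interference as noise stops being optimal.

**Corollary 2.** *Take Haar fading and $g_1=g_2=g$, and impose $|X_j|^2\le nP$ in every channel use, where $P>0$. As $n\to\infty$, the sum-capacity per antenna tends to $2C\big(P/(1+gP)\big)$ if and only if $g(1+gP)\le1$.*

*How to read these results:* Take $P=1$. On the scalar channel, Gaussian inputs with interference treated as noise are known to be optimal for $\sqrt g\le0.424$ [5]–[7]. Hermite perturbations beat them for $\sqrt g>0.680$ [1]. In Corollary 2 there is a single threshold, $\sqrt g\approx0.786$. When one cross gain is zero and the other is weak, the limit in Theorem 2 is Costa's noiseberg region, by [20].

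### C. Fading BC Result

**Theorem 3.** *Suppose that the maximum of $\Gamma$ over $[0,P]$ is attained at some $q<P$, and put $\gamma_i=G_i/(1+qG_i)$. A jointly Gaussian pair maximizes $\Lambda$ if and only if*

$$\mathbb E\min(\gamma_1,t)\le\mu\,\mathbb E\min(\gamma_2,t)\qquad\text{for all }t>0.\tag{2}$$

If $q>0$, then $\Gamma'(q)=0$ reads $\mathbb E\gamma_1=\mu\mathbb E\gamma_2$. Condition (2) then says that $\mathbb E\phi(\gamma_1)\ge\mu\mathbb E\phi(\gamma_2)$ for every convex $\phi$ on $\mathbb R$ with $\phi(0)=0$. The Hermite perturbations of [1] test this inequality on the monomials $\phi(x)=x^k$.

For example, (2) holds if $\mathbb P(G_1>s)-\mu\mathbb P(G_2>s)$ changes sign at most once, from negative to positive. Indeed, the left side of (2) minus the right side then starts at $0$, decreases, and finally increases to $2\Gamma'(q)\le0$. This covers $G_i=G/v_i$ with $v_1<v_2$ whenever $\log\mathbb P(G>e^x)$ is concave in $x$, as for Nakagami and log-normal fading.

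## IV. Residual Power: Formalities

We use three known facts.

**(F1)** For $S$ of finite second moment, $\partial I_S/\partial s_t=e_t(s)/(2m)$, where $ne_t(s)$ is the minimum mean square error of $S_t$ given all the observations [21]. The function $I_S$ is concave [22].

**(F2)** Let $N=B+Z$ with $B$ bounded, and let $N^\sigma=N+\sqrt\sigma Z'$ have score $\rho^\sigma$. Then $\rho^0=\mathbb E[Z|N]$ and $\rho^\sigma=\mathbb E[\rho^0|N^\sigma]$. Moreover [23],

$$\frac{d}{d\sigma}h(N^\sigma)=\frac12\mathbb E|\rho^\sigma|^2,\qquad\frac d{d\sigma}\mathbb E|\rho^\sigma|^2=-\mathbb E\|\nabla\rho^\sigma\|_{HS}^2 .$$

**(F3)** For square integrable $B,B'\in\mathbb R^{nm}$, jointly independent of $Z$,

$$|h(B+Z)-h(B'+Z)|\le\sqrt{nm\,\mathbb E|B-B'|^2}.$$

This is the HWI inequality [24] for Lebesgue measure, combined with the bound $nm$ on the Fisher information of either sum. Estimates of this kind were introduced for the IC in [8].

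Suppose that $\mathbb E|S_t|^2\le np_t$. Linear estimation gives $e_t(s)\le p_t/(1+s_tp_t)$. We may therefore define the *residual power* $Q_t(s)\in[0,p_t]$ by

$$e_t(s)=\frac{Q_t(s)}{1+s_tQ_t(s)}.$$

The next lemma is a form of the single-crossing property [25], [26].

**Lemma 1.** *$Q_t(s)$ is nonincreasing in every coordinate of $s$. The same holds if the estimator has side information independent of the noise.*

*Proof:* Raising $s_u$ with $u\ne t$ can only lower $e_t$. Raising $s_t$ by $\Delta$ is equivalent to adding an independent observation of $S_t$ at signal-to-noise ratio $\Delta$. Estimating the previous error linearly from this observation leaves an error of $e_t/(1+\Delta e_t)=Q_t/(1+(s_t+\Delta)Q_t)$ per coordinate. ∎

For $q\in\mathbb R_+^m$, let

$$u_q(s)=I_S(s)-\overline{C(s_tq_t)}.$$

By (F1), $\partial u_q/\partial s_t$ has the sign of $Q_t(s)-q_t$. The following lemma extracts HK private powers from an arbitrary signal. We identify a number $g$ with a constant vector, and write $\vee$ for the coordinatewise maximum.

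**Lemma 2.** *Let $g\ge0$, and let $s^-\le s^+$ in $\mathbb R_+^m$. Define*

$$q_t^*=\begin{cases}Q_t(g),&s_t^->g,\\ Q_t(g\vee s^-),&s_t^-\le g,\end{cases}\qquad q_t=\begin{cases}q_t^*,&s_t^+\ge g,\\0,&s_t^+<g.\end{cases}$$

*Then $q\le Q(g)$, and both $u_q(s^-)$ and $u_q(s^+)$ are at most $u_q(g)$.*

*Proof:* Lemma 1 gives $q\le Q(g)$. It also shows that $u_q$ does not increase as $s$ runs along any of the following segments.

- From $g$ up to $g\vee s^-$: a moving coordinate has $s_t^->g$, so $q_t=Q_t(g)\ge Q_t(s)$.
- From $g\vee s^-$ down to $s^-$: a moving coordinate has $s_t^-<g$, so $q_t\le Q_t(g\vee s^-)\le Q_t(s)$.
- From $g\vee s^-$ up to $g\vee s^+$: a moving coordinate has $s_t^+>g$, so $q_t\ge Q_t(g\vee s^-)\ge Q_t(s)$.
- From $g\vee s^+$ down to $s^+$: a moving coordinate has $s_t^+<g$, so $q_t=0\le Q_t(s)$. ∎

## V. Proofs

The first proof combines interpolation with two posterior samples, as in [27], with integration by parts on the orthogonal group, as in the Schwinger–Dyson equations of random matrix theory.

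### Proof of Theorem 1

*Step 1: Interpolation.* In Steps 1 and 2, $N$ is any noise independent of $(S,O,Z')$, with finite second moment and with density $e^{-\varphi}$, where $\nabla\varphi$ is continuous and grows at most linearly. Since $S$ is bounded, dominated convergence justifies the differentiations below.

Fix $s\in\mathbb R_+^m$. For $\theta\in[0,1]$, let

$$V_t=\sqrt{(1-\theta^2)s_t}\,S_t+Z_t',\qquad\mathcal F=(O,\ \theta OS+N,\ V),\qquad F(\theta)=I(S;\mathcal F).$$

Then $F(0)=nmI_S(s)$ and $F(1)=I(S;OS+N|O)$.

Let $S'$ be a conditionally independent copy of $S$ given $\mathcal F$. Put

$$\xi=OS,\quad\xi'=OS',\quad\rho=\nabla\varphi(N),\quad\rho'=\nabla\varphi\big(N+\theta(\xi-\xi')\big).$$

Given $\mathcal F$, the pairs $(\xi,\rho)$ and $(\xi',\rho')$ are iid. The conditional law of $S'$ is the law of $S$ given $V$, reweighted by

$$w=\exp\big(-\varphi(N+\theta(\xi-\xi'))\big).$$

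The entropy $h(\theta OS+N|O,V)$ is the expectation of minus the logarithm of the normalizing constant of these weights. With $V$ held fixed, its derivative in $\theta$ is $\sum_tx_t$, where

$$x_t=\mathbb E\langle\xi_t-\xi_t',\rho_t'\rangle=\mathbb E\langle\xi_t',\rho_t\rangle .$$

The second equality follows by exchanging the two pairs and using $\mathbb E\langle\xi_t,\rho_t\rangle=0$. Applying (F1) conditionally to account for the change in $V$, we obtain

$$F'(\theta)=\sum_t\Big(x_t-\frac{\theta s_t}2\,\mathbb E|\xi_t-\xi_t'|^2\Big).\tag{3}$$

*Step 2: Using the rotation.* We claim that

$$(n-1)\,x_t\le\frac\theta2\,\mathbb E\big[|\xi_t-\xi_t'|^2\,|\rho_t|^2\big].\tag{4}$$

Fix $t$ and omit it from the vectors. Let $\hat\xi=\mathbb E[\xi|\mathcal F]$, $v=\xi-\hat\xi$ and $v'=\xi'-\hat\xi$.

For an antisymmetric matrix $\Omega$, replace $O_t$ by $e^{\tau\Omega}O_t$, keeping $S,N,Z'$ fixed. By Haar invariance, $\mathbb E\langle\Omega\hat\xi,\rho\rangle$ does not depend on $\tau$. At $\tau=0$, the derivative of $\xi'$ is $\Omega\xi'$, and the derivative of $\log w$ is $\theta\langle\Omega(v'-v),\rho'\rangle$. Hence

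$$0=\mathbb E\langle\Omega^2\hat\xi,\rho\rangle+\theta\,\mathbb E\big[\langle\Omega v',\rho\rangle\langle\Omega(v'-v),\rho'\rangle\big].$$

We sum this over the $\binom n2$ generators of rotations in the coordinate planes. They satisfy $\sum\Omega^2=-(n-1)I_n$ and

$$\sum\langle\Omega a,b\rangle\langle\Omega c,d\rangle=\langle a,c\rangle\langle b,d\rangle-\langle a,d\rangle\langle b,c\rangle .$$

The result is

$$(n-1)x_t=\theta\,\mathbb E\big[\langle v',v'-v\rangle\langle\rho,\rho'\rangle-\langle v',\rho'\rangle\langle\rho,v'-v\rangle\big].\tag{5}$$

Write $\mathbb E_*$ for expectation given $\mathcal F$, and put

$$\alpha=\langle v,\rho-\mathbb E_*\rho\rangle,\qquad\beta=\langle v,\mathbb E_*\rho\rangle,\qquad\alpha_0=\mathbb E_*\alpha .$$

Note that $\mathbb E_*v=0$ and $\mathbb E_*\beta=0$. By symmetry between the two pairs, the first product in (5) has conditional mean

$$\tfrac12\mathbb E_*\big[|v-v'|^2\langle\rho,\rho'\rangle\big]=\tfrac12\mathbb E_*\big[|v-v'|^2|\rho|^2\big]-\tfrac14\mathbb E_*\big[|v-v'|^2|\rho-\rho'|^2\big].$$

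By Cauchy–Schwarz, and then by Jensen's inequality in the primed pair,

$$\mathbb E_*\big[|v-v'|^2|\rho-\rho'|^2\big]\ge\mathbb E_*\langle v-v',\rho-\rho'\rangle^2\ge\mathbb E_*(\alpha+\alpha_0)^2=4\alpha_0^2+\mathbb E_*(\alpha-\alpha_0)^2 .$$

The second product in (5), with its sign, has conditional mean $\alpha_0^2-\mathbb E_*[(\alpha+\beta)\beta]$. The conditional mean of the bracket in (5) is therefore at most

$$\tfrac12\mathbb E_*\big[|v-v'|^2|\rho|^2\big]-\mathbb E_*\Big(\frac{\alpha-\alpha_0}2+\beta\Big)^2 .$$

This proves (4).

Let $\mathcal T$ be any set of blocks. For $t\in\mathcal T$, use (4) and $|\xi_t-\xi_t'|^2\le4np_t$. For the other blocks, use $x_t\le\sqrt{np_t}\,\mathbb E|\rho_t|$. Integrating (3) gives

$$I(S;OS+N|O)\le nmI_S(s)+\sum_{t\in\mathcal T}np_t\,\mathbb E\Big(\frac{|\rho_t|^2}{n-1}-s_t\Big)_++\sum_{t\notin\mathcal T}\sqrt{np_t}\,\mathbb E|\rho_t|.\tag{6}$$

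*Step 3: Revealing the size of the score.* The numbers $|\rho_t|$ need not concentrate, so we give the receiver noisy versions of them. Now let $N=B+Z$, and put $\delta=n^{-1/5}$.

By (F2), $\mathbb E|\rho^\sigma_t|^2\le nJ_t\le n$ for all $\sigma$. Consequently, some $\sigma\in[0,\delta]$ satisfies $\mathbb E\|\nabla\rho^\sigma\|_{HS}^2\le nm/\delta$. Adding independent noise cannot lower the output entropy, so replacing $N$ by $N^\sigma$ lowers the mutual information by at most

$$h(N^\sigma)-h(N)\le nm\delta/2.\tag{7}$$

We make this replacement, with fresh Gaussian noise, and drop the superscript.

Let $\psi_t=(1+|\rho_t|^2)^{1/2}$, viewed as a function of $N$. Let

$$T_t=\psi_t+\delta\sqrt n\,\zeta_t,$$

where the $\zeta_t$ are new independent standard Gaussians. The pair $(N,T)$ is independent of $(S,O)$, so conditioning on $T$ can only increase the mutual information.

The functions $\psi_t$ are smooth with bounded gradients, because $B$ is bounded. Hence the law of $N$ given $T$ meets the assumptions of Step 1. By Bayes' rule, its score is

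$$\tilde\rho=\rho+\eta,\qquad\eta=-\frac1{\delta\sqrt n}\sum_t\zeta_t\nabla\psi_t .$$

Since $\sum_t|\nabla\psi_t|^2\le\|\nabla\rho\|_{HS}^2$, we have

$$\mathbb E|\eta|^2\le m/\delta^3=nm\delta^2,\qquad\mathbb E|\tilde\rho|^2\le4nm .$$

Apply (6) given $T$, with $s_t=T_t^2/(n-1)$ and $\mathcal T=\{t:p_t\le\delta^{-2/3}\}$, and average over $T$. We bound the three terms in turn.

First, $\mathbb Es_t\le(1+nJ_t+n\delta^2)/(n-1)\le J_t+6\delta^2$. By concavity and $e_t\le p_t$,

$$\mathbb EI_S(s)\le I_S(J)+3\bar p\delta^2 .$$

Second, $|\tilde\rho_t|-|T_t|\le|\eta_t|+\delta\sqrt n|\zeta_t|$. By Cauchy–Schwarz,

$$\sum_t\mathbb E\big(|\tilde\rho_t|^2-T_t^2\big)_+\le2\sum_t\mathbb E\Big[|\tilde\rho_t|\big(|\eta_t|+\delta\sqrt n|\zeta_t|\big)\Big]\le8nm\delta .$$

The sum over $\mathcal T$ in (6) is thus at most $16nm\delta^{1/3}$.

Third, $\sqrt{p_t}\le p_t\delta^{1/3}$ outside $\mathcal T$, and $\mathbb E|\tilde\rho_t|\le\sqrt n+\mathbb E|\eta_t|$. The last sum in (6) is thus at most $nm(\bar p\delta^{1/3}+\sqrt{\bar p}\,\delta)$.

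Together with (7), these errors total at most $17nm(1+\bar p)\delta^{1/3}$. ∎

### Proof of Theorem 2

The converse follows from a statement about arbitrary signals. From here on, $S_1$ and $S_2$ are the signals of the two users, with blocks $S_{jt}$.

**Proposition 1.** *Let $S_1,S_2\in\mathbb R^{nm}$ be conditionally independent given a variable $W$, with $\mathbb E|S_j|^2\le nmP_j$. Let $(O,Z)$ be independent of $(S_1,S_2,W)$, and put*

$$Y_j=S_j+\sqrt{g_k}\,OS_k+Z,\qquad r_j=\frac1{nm}I(S_j;Y_j|O,W).$$

*Then $(r_1,r_2)$ is within $Kn^{-1/15}$ of $\mathcal R$.*

*Step 1: Fixing the block powers.* Shrink each block $S_{jt}$ so that its norm becomes the integer $M_{jt}=\lfloor|S_{jt}|\rfloor$. We have

$$nm\,r_j=h(Y_j|O,W)-h(\sqrt{g_k}S_k+Z|W),$$

so by (F3) this changes $r_j$ by at most $Kn^{-1/2}$.

A nonnegative integer variable of mean $x$ has entropy at most $\log(e(1+x))$. Hence $M=(M_{jt})$ has entropy at most $m\sum_j\log(e(1+\sqrt{nP_j}))$, and conditioning on $M$ lowers $r_j$ by at most $K(\log n)/n$.

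Fix a value of $(W,M)$. The signals are now independent, and $|S_{jt}|^2=np_{jt}$ for constants $p_{jt}$. In Steps 2–4, all quantities refer to this conditional law, and $\varepsilon=K(1+\bar p_1+\bar p_2)n^{-1/15}$. Write $I_j$ for $I_{S_j}$, and $Q_{jt}$ for the residual powers of $S_j$.

*Step 2: Choosing the private powers.* Given a vector $q_k$ with $0\le q_k\le p_k$, put

$$s_{jt}^-=\frac1{1+g_kp_{kt}},\qquad s_{jt}^+=\frac1{1+g_kq_{kt}} .$$

Lemma 2, applied to $S_j$ with $g=g_j$, then produces a vector $q_j$. We need this to hold for both users simultaneously.

The number $q_{jt}^*$ does not depend on $q_k$. So in block $t$ the requirement is $q_{jt}=\Phi_j(q_{kt})$, where $\Phi_j$ is nonincreasing with values in $\{0,q_{jt}^*\}$. The map $\Phi_1\circ\Phi_2$ is a nondecreasing self-map of $\{0,q_{1t}^*\}$, so it has a fixed point. Take the smallest one as $q_{1t}$, and set $q_{2t}=\Phi_2(q_{1t})$.

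Define

$$c_j=I_j(g_j)-\overline{C(g_jq_{jt})},$$

which plays the role of the common rate. Lemma 2 and the Gaussian bound on mutual information give

$$I_j(s_j^\pm)\le\min\Big\{\overline{C(s_{jt}^\pm p_{jt})},\ \ c_j+\overline{C(s_{jt}^\pm q_{jt})}\Big\}.\tag{8}$$

*Step 3: The bounds from Theorem 1.* Multiplying $Y_j$ by $O^T$ puts it in the form of Theorem 1, with $N=\sqrt{g_k}S_k+Z$. The score of $N$ is $\mathbb E[Z|N]$. Therefore

$$J_t=1-\frac{g_kQ_{kt}(g_k)}{1+g_kQ_{kt}(g_k)}\le\frac1{1+g_kq_{kt}}=s_{jt}^+,$$

where we used $q_k\le Q_k(g_k)$. Thus $r_j\le I_j(s_j^+)+\varepsilon$. Evaluate Definition 1 with the powers $(p_{1t},q_{1t},p_{2t},q_{2t})$ and a uniform index $t$. Then (8) gives

$$r_j\le b_j+\varepsilon,\qquad r_j-c_j\le a_j+\varepsilon.\tag{9}$$

*Step 4: The bounds on the output entropy.* When $O$ is not given, the blocks of $OS_k$ are independent and uniform on spheres. They can be written as $\sqrt{np_{kt}}\,Z_t'/|Z_t'|$. We compare them with $\sqrt{p_{kt}}\,Z_t'$, using

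$$\mathbb E(|Z_t'|-\sqrt n)^2\le\tfrac1n\mathbb E(|Z_t'|^2-n)^2=2.\tag{10}$$

Since $h(Y_j|O)\le h(Y_j)$, (F3) and (10) yield

$$r_j+I_k(g_k)=\frac{h(Y_j|O)-h(Z)}{nm}\le I_j(s_j^-)+\overline{C(g_kp_{kt})}+\varepsilon .$$

Substituting $I_k(g_k)=c_k+\overline{C(g_kq_{kt})}$ and (8), we get

$$r_j+c_k\le f_j+\varepsilon,\qquad r_j-c_j+c_k\le d_j+\varepsilon.\tag{11}$$

*Step 5: Eliminating the common rates.* Add the inequalities of (9) and (11) whose right sides form $a_j+f_k$, $d_1+d_2$ and $a_j+f_j+d_k$. In each sum, $c_1$ and $c_2$ cancel. So $(r_1,r_2)$ satisfies all of (1) up to $3\varepsilon$.

Now average over $(W,M)$, taking $(W,M,t)$ as the time-sharing variable. The mean powers are at most $P_j$, and the mean error is at most $Kn^{-1/15}$. The right sides of (1) are nonnegative. Subtracting the error from each rate and taking positive parts therefore gives a point of $\mathcal R$. This proves the proposition.

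*Converse.* Consider a code over $m$ channel uses. Let $W=(H_{jt})$ consist of $2m$ independent copies of $H$, and put $S_{jt}=H_{jt}X_{jt}$. These signals are independent given $W$, and $\mathbb E|S_j|^2\le nmP_j$.

By isotropy, the two matrices seen by receiver $j$ at time $t$ have the law of $(H_{jt},O_tH_{kt})$. The error probability of a receiver depends only on its own channel. Fano's inequality thus gives $R_j\le r_j+o(1)$, and part 1 follows from Proposition 1.

*Achievability.* Apply the HK theorem [2], [3], including the matrices in the outputs. Use common inputs $\mathcal N(0,(p_j-q_j)I_\ell)$ and private inputs $\mathcal N(0,q_jI_\ell)$. This achieves (1) with each term $\log(1+x+g_ky)$ replaced by

$$\tfrac1n\,\mathbb E\log\det\big(I_n+xH_{jj}H_{jj}^T+g_kyH_{jk}H_{jk}^T\big).$$

On positive semidefinite matrices, $\log\det(I_n+\cdot)$ is 1-Lipschitz in trace norm. The replacement therefore changes the term by at most $(x+g_ky)\,\omega(H)$. Averaging over the powers proves part 2. ∎

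### Proof of Corollary 1

Say that the second ensemble is $n$-isotropic. Its law is unchanged if we multiply its code words by an independent $O$. Let $W$ be the pair of code books before this rotation, and let $S_1,S_2$ be the words selected from them. Reveal $(O,W)$ to both receivers.

Receiver 1 sees $S_1+\sqrt{g_2}OS_2+Z_1$. After multiplying by $O^T$, receiver 2 sees $S_2+\sqrt{g_1}O^TS_1+O^TZ_2$. Since $O^T$ has the law of $O$, Fano's inequality and Proposition 1 apply. ∎

### Proof of Corollary 2

The proof of Proposition 1 now produces powers $p_j\le P$. Hence

$$d_1+d_2\le\sum_{j}\frac12\,\mathbb E\log\frac{1+q_j+gP}{1+gq_j}.$$

If $g(1+gP)\le1$, each ratio is nondecreasing in $q_j$. The sum is then at most $2C(P/(1+gP))$, which is achieved by treating interference as noise.

The opposite condition, $g(1+gP)>1$, is equivalent to $C(P+gP)>2C(P/(1+gP))$. If $g\le1$, the sum-rate $C(P+gP)$ is achieved by $R_1=C(gP/(1+P))$ and $R_2=C(P)$, with receiver 2 decoding both messages. If $g>1$, both receivers can decode both messages at sum-rate $\min\{2C(P),C(P+gP)\}$. In either case we exceed $2C(P/(1+gP))$.

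To meet the constraint in every channel use, we use spherical inputs in these schemes. By (F3) and (10), this costs $O(n^{-1/2})$. ∎

### Proof of Theorem 3

Write

$$\Lambda=\mu I(X;Y_2)+\big[I(X;Y_1|U)-\mu I(X;Y_2|U)\big].\tag{12}$$

*Sufficiency.* The first term is at most $\mu\mathbb EC(PG_2)$. For the bracket, define $\phi$ by

$$\phi(\gamma)=I(X;\sqrt sX+Z|U)-C(qs),\qquad\gamma=\frac s{1+qs}.$$

The bracket equals $\Gamma(q)+\mathbb E\phi(\gamma_1)-\mu\mathbb E\phi(\gamma_2)$. So we must show that $\mathbb E\phi(\gamma_1)\le\mu\mathbb E\phi(\gamma_2)$.

Let $Q(s)$ be the residual power of $X$ given $U$, and put $\Delta=Q(s)-q$. By (F1),

$$\phi'(\gamma)=\frac{\Delta}{2(1+\Delta\gamma)},\qquad 1+\Delta\gamma=\frac{1+sQ(s)}{1+qs}>0 .$$

The expression for $\phi'$ is increasing in $\Delta$ and nonincreasing in $\gamma$. By Lemma 1, $\phi$ is therefore concave, which is a form of Costa's inequality [28]. Also, $\phi(0)=0$. Let $\lambda=-\phi''$, a nonnegative measure.

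If $q=0$, then $\phi'(\infty)=0$ and $\phi(\gamma)=\int\min(\gamma,t)\,\lambda(dt)$. Integrating (2) gives the claim.

If $q>0$, then $\mathbb E\gamma_1=\mu\mathbb E\gamma_2$, so (2) becomes $\mathbb E(\gamma_1-t)_+\ge\mu\mathbb E(\gamma_2-t)_+$. The claim follows from $\phi(\gamma)=\phi'(0)\gamma-\int(\gamma-t)_+\,\lambda(dt)$.

*Necessity.* Suppose that (2) fails at $t$. We use a rare large pulse, as in low-SNR on-off signaling [29]. Let $B$ equal $\sqrt{(2/t)\log(1/\kappa)}$ with probability $\kappa$, and $0$ otherwise. We claim that, as $\kappa\to0$,

$$i_\kappa(\gamma):=\frac{I(B;\sqrt\gamma B+Z)}{\kappa\log(1/\kappa)}\longrightarrow\min(\gamma/t,1).\tag{13}$$

The mutual information is at most $\gamma\mathbb EB^2/2$ and at most the entropy of $B$. This gives the upper bound in (13), and shows that $i_\kappa$ is uniformly bounded for small $\kappa$.

For $\gamma>t$, consider the event that the output exceeds $\sqrt{2\log(1/\kappa)}$. Its probability is at most $2\kappa$, while its probability given $B\ne0$ tends to one. Keeping only the contribution of $B\neq0$ and applying data processing gives

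$$I(B;\sqrt\gamma B+Z)\ge\kappa\Big[(1-o(1))\log\frac1{2\kappa}-\log2\Big].$$

For $\gamma\le t$, concavity gives $i_\kappa(\gamma)\ge(\gamma/\gamma')\,i_\kappa(\gamma')$ for every $\gamma'>t$. Letting $\kappa\to0$ and then $\gamma'\downarrow t$ completes the proof of (13).

Let $X^*=B+\sqrt q\,Z'$. With input $X^*$, receiver $i$ obtains mutual information $\mathbb EC(qG_i)+\kappa\log(1/\kappa)\,\mathbb Ei_\kappa(\gamma_i)$. By (13), dominated convergence and the failure of (2), we can fix $\kappa$ so that

$$I(X^*;Y_1)-\mu I(X^*;Y_2)=\Gamma(q)+\Delta^*,\qquad\Delta^*>0 .$$

Since $q<P$, there are $\alpha\in(0,1)$ and $P'\ge q$ with $\alpha\mathbb E(X^*)^2+(1-\alpha)P'=P$. Consider the following input.

- With probability $\epsilon\alpha$, send $X^*$.
- With probability $\epsilon(1-\alpha)$, use a Gaussian pair of power $P'$ and conditional variance $q$.
- With probability $1-\epsilon$, use a Gaussian pair of power $P$ and conditional variance $q$.

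Let $U$ record the option chosen and, in the last two cases, the Gaussian auxiliary variable. The power is $P$, and the bracket in (12) equals $\Gamma(q)+\epsilon\alpha\Delta^*$.

Let $\nu$ be the law of $Y_2$ for $\epsilon=0$. Let $r$ be the density, with respect to $\nu$, of its law for $\epsilon=1$. With $\chi(x)=x\log x-x+1$, the loss in the first term of (12) is $\mu$ times the relative entropy

$$\mathbb EC(PG_2)-I(X;Y_2)=\int\chi\big(1+\epsilon(r-1)\big)\,d\nu .$$

The integrand divided by $\epsilon$ tends to zero. By convexity, it is bounded by $\chi(r)$, which is integrable by the same identity at $\epsilon=1$. The loss is therefore $o(\epsilon)$. For small $\epsilon$, this input beats every jointly Gaussian pair. ∎

## VI. Discussion

The two gains found in [1] have different origins. On the fading BC, the gain depends on the shape of the fading laws, and (2) says exactly when it is present. On the IC, any gain over Gaussian HK coding depends on the relative orientation of the two code books. Randomizing that orientation within large blocks removes the gain, while leaving time sharing and power control available.

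Theorem 1 is related to the formulas postulated by Reeves [30] for orthogonally invariant networks, and to the result of [31] for linear models with iid signals at high temperature. Those works rotate the whole signal at once, and assume iid entries or a concentrated information density. A converse for a memoryless channel must handle arbitrary code books spread over arbitrarily many blocks, which is what (4) and Lemma 2 allow.

Our results have three limitations. They do not determine the capacity of the scalar IC when both code books are unrestricted. For Rayleigh fading with $\ell/n$ bounded, our inner and outer bounds do not meet. Finally, the exponent $1/15$ has not been optimized, so the converse identifies the limit but is not numerically useful for small arrays.
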